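\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PGL}{\mathrm{PGL}_2(q)}
\newcommand{\PSL}{\mathrm{PSL}_2(q)}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sW}{\mathscr{W}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\begin{frontmatter}
\title{Transition Polynomials and Excluded Minors of Tight Multimatroids over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binary tight $3$-matroids, or isotropic systems, are the case $q=2$ of the tight $(q+1)$-matroids that are strictly representable over $GF(q)$. We extend the evaluations of their transition polynomial, due to Bouchet and Brijder, and their excluded-minor characterization, due to Brijder, to every finite field.

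We prove that the restricted transition polynomial at $q$ is an odd multiple of its value at $-q$, we determine the quotient modulo $2q$, and we show that $1$, $q$ and $-q$ are the only integers at which divisibility always holds. We then prove that, for every $q$, each excluded minor has at most five skew classes. This bound is best possible. For $q=3$ and for $q=4$ there are exactly three excluded minors, and we list them. Five come from Latin squares and one comes from the hexacode.
\end{abstract}
\end{frontmatter}

\section{Introduction}
Bouchet's isotropic systems \cite{B87} are Lagrangian subspaces of a sum of symplectic planes over $GF(2)$. A plane over $GF(2)$ has three one-dimensional subspaces, and these give three minor operations. In the language of multimatroids \cite{B97}, isotropic systems are the binary tight $3$-matroids \cite{BT}. Lagrangian subspaces over other fields have been studied in connection with local complementation and rank-width \cite{BB,Oum}. Over $GF(q)$ they give tight $(q+1)$-matroids.

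Brijder \cite{Br} treats two aspects of the binary case. The first is the evaluation of the transition polynomial. He decomposes this polynomial as a sum over orienting transversals and deduces that, for a binary tight $3$-matroid $Z$ with transversal $T$, the value $Q_1(Z-T;2)$ is an odd multiple of $Q_1(Z-T;-2)$. This is the multimatroid form of a theorem of Bouchet \cite{B91}. It contains the statement, conjectured by Las Vergnas \cite{LV}, that $T(M;3,3)$ is an odd multiple of $T(M;-1,-1)$ for a binary matroid $M$. Two stronger conjectures from \cite{LV} have since turned out to be false, see \cite{BH18,NR}. The second aspect is an excluded-minor theorem, derived from that of Bouchet and Duchamp \cite{BD}: a tight $3$-matroid is binary if and only if it has no minor isomorphic to a certain $3$-matroid $\sH_{3,3}$.

In this paper we extend both results to every prime power $q$. We consider the tight $(q+1)$-matroids that are strictly representable over $GF(q)$ in the sense of \cite{BT}. For $q=2$ these are all binary tight $3$-matroids, and in general they turn out to be exactly those that arise from symmetric matrices over $GF(q)$.

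In Section~\ref{sec:evals} we show that $Q_1(Z-T;q)$ is an odd multiple of $Q_1(Z-T;-q)$ (Theorem~\ref{thm:eval}). The proof is a short pairing argument, and it also gives the quotient modulo $2q$. Thus for $q=2$ it refines the known parity statement to a congruence modulo $4$. We moreover determine the full range of the divisibility: $Q_1(Z-T;-q)$ divides $Q_1(Z-T;y)$ for all such $Z$ and $T$ precisely when $y\in\{1,q,-q\}$ (Theorem~\ref{thm:range}). The decomposition over orienting transversals extends to $GF(q)$ precisely when $q$ is even (Theorem~\ref{thm:decomp}).

Finally, in Section~\ref{sec:excl} we prove that a tight $(q+1)$-matroid is strictly representable over $GF(q)$ if and only if all its minors of order at most five are (Theorem~\ref{thm:main}). So there are finitely many excluded minors for each $q$, and the bound on their order does not depend on $q$. We list them for $q\le4$. The largest order of an excluded minor is $3$ for $q\in\{2,4\}$, is $5$ for $q=3$, and is $4$ for every prime $q\ge5$. For the remaining $q$ it is $4$ or $5$, and we have not been able to decide which. The proof first equips the skew classes with compatible structures of projective lines, and then encodes the bases by a multilinear form. Its last step is a theorem of Al Ahmadieh and Vinzant \cite{AV} on principal minors of symmetric matrices.

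\section{Multimatroids}\label{sec:mm}
We follow the terminology of Bouchet \cite{B97,B98,B01}. The facts quoted here without proof can also be found in \cite[Section~2]{Br} and \cite[Section~2]{CCN}.

Let a finite set $U$ be partitioned into \emph{skew classes} $\omega_i$, $i\in E$. A \emph{subtransversal} has at most one element in each class. It is a \emph{transversal} if it meets all classes and a \emph{near-transversal} if it misses exactly one. A \emph{skew pair} is a two-element subset of a class. A \emph{multimatroid} $Z$ is given by a family of subtransversals, its \emph{circuits}, subject to two conditions: the circuits inside any transversal $T$ are those of a matroid $Z[T]$, and no union of two circuits contains exactly one skew pair. The \emph{order} of $Z$ is $|E|$, and $n_Z(S)$ denotes the nullity of a subtransversal $S$. The second condition is equivalent to requiring that, for each near-transversal $S$, at most one element of the missing class raises the nullity of $S$. If there is always such an element, then $Z$ is \emph{tight}. If all classes have $k$ elements, then $Z$ is a \emph{$k$-matroid}. For $k\ge2$ every independent subtransversal extends to an independent transversal, called a \emph{basis}, so the bases determine $Z$.

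We write $Z[X]$ for the restriction of $Z$ to $X\subseteq U$, and $Z-X$ for $Z[U\setminus X]$. For a subtransversal $S$, the \emph{minor} $Z|S$ has the classes that miss $S$ and the nullity function $X\mapsto n_Z(S\cup X)-n_Z(S)$. If these classes are indexed by $I$, we speak of a minor \emph{on} $I$. Minors of tight multimatroids are tight. An element $x$ and its class are \emph{singular} if $\{x\}$ is a circuit. In that case no other circuit meets the class, and all its elements give the same minor. Hence for $k\ge2$ every minor can be written as $Z|S$ with $S$ independent, and we do so from now on.

We call $Z$ \emph{connected} if its classes cannot be split into two nonempty parts so that each circuit lies within one part. The components of $Z$ are minors of $Z$.

\begin{proposition}[Theorem~8.7 of \cite{B01}]\label{prop:chain}
Let $\omega$ be a skew class of a connected tight $k$-matroid $Z$ with $k\geq 2$. Then $Z|x$ is connected for at least $k-1$ elements $x\in\omega$.
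\end{proposition}

In particular, such a $Z$ has a connected minor on every nonempty $I\subseteq E$. In the rest of the paper $q$ is a prime power and, unless stated otherwise, $Z$ is a tight $(q+1)$-matroid.

We view a \emph{Latin square} of order $m$ as a set $\Lambda\subseteq X_1\times X_2\times X_3$, with $|X_i|=m$, in which any two coordinates can be prescribed in exactly one way. It yields two tight multimatroids of order three. The $m$-matroid $\sH(\Lambda)$ has the classes $X_i$ and the triples of $\Lambda$ as circuits. The $(m+1)$-matroid $\sW(\Lambda)$ has the classes $X_i\cup\{\infty_i\}$, and its circuits are the triples of $\Lambda$ and the pairs $\{\infty_i,\infty_j\}$. The second construction applies equally to a Latin cube and then has order four. We say that $Z$ is \emph{Latin-free} if it has no minor of the form $\sH(\Lambda)$. The $3$-matroid $\sH_{3,3}$ of \cite{Br} is $\sH(\Lambda)$ for the Latin square of order three.

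\begin{lemma}\label{lem:small}
If $Z$ has order two, then either both classes are singular, or the circuits are the pairs $\{x,\sigma(x)\}$ for a bijection $\sigma$ between the classes. If $Z$ has order three, then it has a singular class or is of the form $\sH(\Lambda)$ or $\sW(\Lambda)$.
\end{lemma}
\begin{proof}
The first statement is immediate from tightness. Let $Z$ have order three and no singular class, so that it is connected. If all circuits have three elements, then they form a Latin square by tightness. Otherwise let $\{a,b\}$ be a circuit. Then $b$ is singular in $Z|a$, and hence so is an element $c$ of the third class. The elements $a,b,c$ are pairwise parallel, and in each of $Z|a$, $Z|b$, $Z|c$ both classes are singular. By Proposition~\ref{prop:chain}, no further element lies in a circuit of size two. So every other circuit is a transversal avoiding $a$, $b$ and $c$, and by tightness these circuits form a Latin square.
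\end{proof}

We identify the transversals of a family of classes with the points of their product. A \emph{face} of the product is obtained by fixing some coordinates, and a \emph{line} is a face of dimension one. Distinct points on a line are \emph{neighbors}. A set of points is \emph{thick} if it meets every line in $0$ or $q$ points. By tightness, the set of bases of $Z$ is thick.

For distinct $i,j\in E$, let $\cS_{ij}$ be the set of independent $S$ such that $Z|S$ is a connected minor on $\{i,j\}$. For $S\in\cS_{ij}$, let $\sigma_S:\omega_i\to\omega_j$ be the bijection of Lemma~\ref{lem:small} for $Z|S$.

\begin{lemma}\label{lem:thick}
Any two points of a thick set are joined by a path of neighbors within the set. If $Z$ is Latin-free, then each $\cS_{ij}$ is thick.
\end{lemma}
\begin{proof}
Suppose that two points of a thick set differ in some coordinate. Since $2q>q+1$, that coordinate can be changed to a common value without leaving the set. Repeating this gives the path.

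Let $S\in\cS_{ij}$ and $l\ne i,j$. By Lemma~\ref{lem:small}, either $\omega_l$ is singular in $Z|(S\setminus\omega_l)$, or this minor is some $\sW(\Lambda)$. The line through $S$ in direction $l$ lies in $\cS_{ij}$ except for the point given by the singular element or by $\infty_l$, respectively.
\end{proof}

\section{Strict representations and symmetric matrices}\label{sec:rep}
Let $\F=GF(q)$. Following \cite{BT}, we call $Z$ \emph{strictly representable} over $\F$ if there is a map $u:U\to\F^{|E|}$ such that a subtransversal is independent exactly when its vectors are linearly independent. This property passes to minors. Every binary tight $3$-matroid is strictly representable over $GF(2)$ \cite[Theorem~21]{BT}.

For $i\in E$ let $V_i=\F^2$, with the determinant as symplectic form, and let $V$ be the orthogonal sum of the $V_i$. Let $L\le V$ be \emph{Lagrangian}, that is, $L=L^\perp$. Then every subspace $W\le V$ satisfies
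\begin{equation}\label{eq:dim}
\dim(L\cap W^\perp)=|E|-\dim W+\dim(L\cap W).
\end{equation}
Let $\omega_i$ be the set of one-dimensional subspaces of $V_i$, and represent each of them by the image in $V/L$ of a spanning vector. A subtransversal $S$ then has nullity $\dim(L\cap\langle S\rangle)$. If $S$ misses only $\omega_i$, then $\langle S\rangle^\perp=\langle S\rangle\oplus V_i$. By \eqref{eq:dim}, exactly one element of $\omega_i$ raises the nullity of $S$. We thus obtain a strictly representable tight $(q+1)$-matroid $\cZ_L$. We call $Z$ \emph{isotropic} over $\F$ if it is isomorphic to some $\cZ_L$.

We label $\omega_i$ by the projective line $\Pi=\F\cup\{\infty\}$, giving $\langle(s,t)\rangle$ the label $s/t$. For a symmetric $E\times E$-matrix $A$ over $\F$, the subspace $L=\{(-Ab,b)\mid b\in\F^E\}$ is Lagrangian, and we write $\cZ_A$ for $\cZ_L$. Here the label $\infty$ in $\omega_i$ is represented by $e_i$ and a finite label $t$ by $(A+tI)e_i$. For $q=2$ this is the representation $(\,I\;\;A\;\;A+I\,)$ of \cite{BT}. Conversely, let $B$ be a basis of some $\cZ_L$. After a change of coordinates in each $V_i$, all elements of $B$ have label $\infty$, and then $\cZ_L=\cZ_A$ for a symmetric $A$. By translating labels we may prescribe the diagonal of $A$.

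\begin{definition}
A labelling of all skew classes of $Z$ by $\Pi$ is \emph{projective} if $\sigma_S\in\PGL$ for all $i\ne j$ and all $S\in\cS_{ij}$.
\end{definition}

A projective labelling of $Z$ induces one on every minor. For $q\le3$ every labelling is projective, since $\PGL$ is then the full symmetric group of $\Pi$.

\begin{lemma}\label{lem:W}
Label the classes of a $(q+1)$-matroid $\sW(\Lambda)$ so that all the bijections $\sigma_S$ from $\omega_1$ to $\omega_2$ and from $\omega_1$ to $\omega_3$ lie in $\PGL$. Then, up to an element of $\PGL$ on each class, each $\infty_i$ has label $\infty$ and $\Lambda=\{(x,y,z)\in\F^3\mid x+y+z=0\}$. In particular, the labelling is projective.
\end{lemma}
\begin{proof}
We may give each $\infty_i$ the label $\infty$. Then $\Lambda$ is defined by an equation $y=\alpha(z)x+\beta(z)$. Different values of $z$ give disjoint lines of $\F^2$, so $\alpha$ is constant. Setting $y=0$ shows that $\beta$ is affine. An affine change of labels finishes the proof.
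\end{proof}

\begin{lemma}\label{lem:lines}
Let $Z$ be strictly representable over $\F$. Then $Z$ is Latin-free and has a projective labelling. If $Z$ is connected of order at least two, then every strict representation maps each class bijectively onto a line of $PG(|E|-1,q)$.
\end{lemma}
\begin{proof}
We start with the last statement. For order two it follows from Lemma~\ref{lem:small}. By passing to connected minors of order two, we see that the elements of a class are distinct points in general.

Suppose that the order is three. A circuit of size three spans a line, and this line contains no further element of $Z$, since exchanging such an element into the circuit would give a basis. The plane has fewer than $(q+1)^2$ lines, so $Z$ is not of the form $\sH(\Lambda)$. Hence $Z=\sW(\Lambda)$. The three elements $\infty_i$ form a single point $P$, and the $q^2$ triples of $\Lambda$ account for all lines that miss $P$. Therefore any two other elements of one class are collinear with $P$, as required.

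Suppose that the order is at least four, and let $W$ be the span of $u(\omega_i)$. Each other class has $q$ elements $y$ with $Z|y$ connected. By induction, $W$ has dimension two modulo each of these $u(y)$. So if $\dim W>2$, then $\dim W=3$ and all these $u(y)$ lie in $W$. At most one element of a class fails to extend a given independent set, so we can choose a basis of $Z$ inside $W$. This contradicts $|E|\ge4$.

The case of order three shows that strictly representable $Z$ are Latin-free. For the labelling we may treat the components separately. Give each line a projective coordinate. For $S\in\cS_{ij}$, projection from the span of $u(S)$ maps the lines of $\omega_i$ and $\omega_j$ bijectively onto $PG(1,q)$, and $\sigma_S$ is the resulting projectivity.
\end{proof}

\begin{remark}
Strictness matters when $q>2$. Group the twelve vectors $e_i\pm e_j$, $i<j$, of $GF(3)^4$ according to the three partitions of $\{1,2,3,4\}$ into pairs. They represent a $4$-matroid $\sH(\Lambda)$, but in dimension four.
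\end{remark}

\section{Polynomial evaluations over finite fields}\label{sec:evals}
For a multimatroid $Z$ and weights $x(u)$, $u\in U$, in a commutative ring, the \emph{transition polynomial} is
\[
Q(Z;x,y)=\sum_{T}y^{n_Z(T)}\prod_{u\in T}x(u),
\]
the sum being over all transversals. When all weights are $1$ we write $Q_1(Z;y)$.

\begin{proposition}[\cite{BH14}, see also Section~5 of \cite{Br}]\label{prop:minusq}
For every transversal $T$ of a tight $(q+1)$-matroid $Z$, we have $Q_1(Z-T;-q)=(-1)^{|E|}(-q)^{n_Z(T)}$.
\end{proposition}

We state the results of this section for isotropic $Z$. By Theorem~\ref{thm:main}, these are exactly the $Z$ that are strictly representable over $\F$.

\subsection{Decomposition relation}
Let $\mathcal{O}(Z)$ be the family of sets $P\subseteq U$ that have two elements in each class and for which $Z[P]$ is tight. For $q=2$ these are the complements of the orienting transversals of \cite{Br}. The induction in the next proof is the one used there.

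\begin{theorem}\label{thm:decomp}
Let $q$ be even and let $Z$ be isotropic over $\F$. Then each transversal $T$ lies in exactly $q^{n_Z(T)}$ members of $\mathcal{O}(Z)$. Consequently
\[
Q(Z;x,y)=\sum_{P\in\mathcal{O}(Z)}Q(Z[P];x,y/q)
\qquad\text{and}\qquad Q_1(Z;q)=2^{|E|}\,|\mathcal{O}(Z)|.
\]
For every odd $q$ the count fails for some isotropic $Z$.
\end{theorem}
\begin{proof}
First let $T$ be a basis. Write $Z=\cZ_A$, where $T$ is labelled $\infty$ and $A$ has zero diagonal. The element that raises the nullity of $T\setminus\omega_i$ has label $0$. So the only candidate for $P$ consists of the elements labelled $0$ or $\infty$. The nullities of its transversals are those of the principal submatrices of $A$. For even $q$ these submatrices have even rank. Hence neighboring transversals of $P$ have different nullities, and $Z[P]$ is tight. For odd $q$, the adjacency matrix of a triangle has nonsingular principal submatrices of sizes two and three, so there $Z[P]$ is not tight.

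Now let $z\in T$ lie in a circuit of $Z[T]$. Replacing $z$ by another element of its class gives $q$ transversals of nullity $n_Z(T)-1$. A member of $\mathcal{O}(Z)$ that contains $T$ contains exactly one of them. Conversely, a member that contains one of them contains $z$ by tightness. The count follows by induction, and the identities follow by interchanging the order of summation.
\end{proof}

\subsection{Evaluations}
A subset of a matroid is \emph{coindependent} if its deletion does not lower the rank.

\begin{theorem}\label{thm:eval}
Let $q$ be any prime power, let $Z$ be isotropic over $\F$, and let $T$ be a transversal. Then
\[
Q_1(Z-T;q)=\kappa\,q^{n_Z(T)}=\kappa\,|Q_1(Z-T;-q)|
\]
for an odd integer $\kappa$. More precisely,
\[
\kappa\equiv(-1)^{|E|}\sum_{(X,Y)}(-1)^{|X|+|Y|}\pmod{2q},
\]
where $(X,Y)$ runs over the ordered pairs of disjoint coindependent sets of $Z[T]$.
\end{theorem}
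\begin{proof}
Let $Z=\cZ_L$ and $T=\{\ell_i\mid i\in E\}$. We identify subsets of $T$ with subsets of $E$. Since $q^{n_Z(S)}=|L\cap\langle S\rangle|$, we have
\[
Q_1(Z-T;q)=\sum_{v\in L}\prod_{i\in E}w_i(v_i),
\]
where $w_i(v_i)$ is the number of elements of $\omega_i\setminus\{\ell_i\}$ that contain $v_i$. In terms of indicator functions, $w_i=\mathbf{1}_{V_i}+q\,\mathbf{1}_{\{0\}}-\mathbf{1}_{\ell_i}$. For disjoint $X,Y\subseteq E$ put
\[
W(X,Y)=\bigoplus_{i\in X}V_i\;\oplus\bigoplus_{i\notin X\cup Y}\ell_i,
\qquad N(X,Y)=|Y|+\dim\bigl(L\cap W(X,Y)\bigr).
\]
Expanding the product gives
\begin{equation}\label{eq:expand}
Q_1(Z-T;q)=\sum_{X\cap Y=\emptyset}(-1)^{|E|-|X|-|Y|}\,q^{N(X,Y)}.
\end{equation}
The space $W(X,Y)$ has dimension $|E|+|X|-|Y|$ and orthogonal complement $W(Y,X)$. So \eqref{eq:dim} gives $N(X,Y)=N(Y,X)$. Moreover,
\[
N(X,Y)\ge N(\emptyset,Y)=|Y|+n_Z(T\setminus Y)\ge n_Z(T).
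\]
Thus each term of \eqref{eq:expand} is divisible by $q^{n_Z(T)}$. The term of $(\emptyset,\emptyset)$ is $(-1)^{|E|}q^{n_Z(T)}$, and the other terms come in equal pairs. Hence $\kappa$ is odd. The second equality is Proposition~\ref{prop:minusq}.

For the congruence, it remains to show that $N(X,Y)=n_Z(T)$ exactly when $X$ and $Y$ are coindependent. Necessity follows from the displayed inequalities and symmetry. If $X$ is coindependent, then $N(X,\emptyset)=N(\emptyset,X)=n_Z(T)$. So $L\cap W(X,\emptyset)=L\cap\langle T\rangle$, and therefore $N(X,Y)=N(\emptyset,Y)$. This equals $n_Z(T)$ if $Y$ is coindependent as well.
\end{proof}

We now show that there are no further evaluations of this kind, apart from a trivial one.

\begin{theorem}\label{thm:range}
Let $y$ be an integer. Then $Q_1(Z-T;-q)$ divides $Q_1(Z-T;y)$ for all $Z$ isotropic over $\F$ and all transversals $T$ if and only if $y\in\{1,q,-q\}$.
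\end{theorem}
\begin{proof}
The if direction follows from Theorem~\ref{thm:eval} and $Q_1(Z-T;1)=q^{|E|}$.

For the converse, let $s\ge1$ and let $a_i$, $i\in E$, be the $\binom{s+1}{2}$ vectors $e_j$ and $e_j+e_l$, $j<l$, of $\F^s$. The matrices $a_ia_i^{\mathsf T}$ form a basis of the space of symmetric $s\times s$-matrices. Let $C=\{(a_i^{\mathsf T}w)_{i\in E}\mid w\in\F^s\}$, let $C'$ be its dual code, and put $L=\{(a,b)\mid a\in C',\,b\in C\}$. Then $L$ is Lagrangian. The transversal $T$ of $Z=\cZ_L$ with labels $\infty$ has nullity $\dim C'=\binom s2$. The transversal with finite labels $t_i$ has the same nullity as the matrix $\sum_i t_ia_ia_i^{\mathsf T}$. Hence $Q_1(Z-T;y)$ equals
\[
P_s(y)=\sum_M y^{n(M)},
\]
where $M$ runs over the symmetric $s\times s$-matrices over $\F$ and $n(M)$ is the nullity of $M$.

We count by bordering, as in \cite{MW}. Let $n(M)=j$, and add a row and a column to $M$. If the new column lies in the column space of $M$, which happens for $q^{s-j}$ columns, then one corner entry gives nullity $j+1$ and the other $q-1$ give nullity $j$. In all other cases the nullity becomes $j-1$. For $\bar P_s=q^{-\binom s2}P_s$ this yields
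\begin{equation}\label{eq:rec}
y\,\bar P_{s+1}(y)=(y-1)(y+q)\,\bar P_s(y/q)+q\,\bar P_s(y).
\end{equation}
In particular, starting from $P_1(y)=y+q-1$, we find
\[
P_3(y)=y^3+(q^3-1)\bigl(y^2+q^2y+q^2(q-1)\bigr).
\]

Assume that the divisibility holds at $y$, so that all $\bar P_s(y)$ are integers. Then $q^2$ does not divide $y$, since otherwise $P_3(y)\equiv q^2\pmod{q^3}$. Let $p$ be the characteristic of $\F$. Call a nonzero rational $z$ \emph{tame} if the $p$-adic valuations of the numbers $\bar P_s(z)$ are bounded below. By \eqref{eq:rec}, if $z\notin\{1,-q\}$ is tame, then so is $z/q$. No $z$ of negative valuation is tame, because $P_s$ is monic of degree $s$ with integer coefficients. As $y$ is tame, we have $y/q^i\in\{1,-q\}$ for some $i\ge0$. Since $q^2$ does not divide $y$, we conclude that $y\in\{1,q,-q\}$.
\end{proof}

\subsection{Consequences for the Tutte and interlace polynomials}
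For a binary matroid $M$ there is a binary tight $3$-matroid $Z$ with a transversal $T$ such that $T(M;y,y)=Q_1(Z-T;y-1)$ and $Z[T]$ is the bicycle matroid of $M$, see \cite[Sections~3 and~7]{Br}. Theorem~\ref{thm:eval} therefore gives the following.

\begin{corollary}
Let $M$ be a binary matroid with ground set $E$ and bicycle dimension $d$. Then $T(M;3,3)/2^d\equiv(-1)^{|E|}\sum(-1)^{|X|+|Y|}\pmod 4$, where $(X,Y)$ runs over the ordered pairs of disjoint coindependent sets of the bicycle matroid of $M$.
\end{corollary}

Let $G$ be a graph, possibly with loops, with adjacency matrix $A$ over $GF(2)$. Its interlace polynomial \cite{ABS,AH} is $I(G;y)=\sum_{X\subseteq V(G)}(y-1)^{n(A[X])}$. This equals $Q_1(\cZ_A-T;y-1)$, where $T$ is the transversal with labels $1$. Every binary pair $(Z,T)$ arises in this way, as we see by choosing a basis disjoint from $T$. So Theorem~\ref{thm:range} has the following consequence.

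\begin{corollary}
For an integer $y$, the value $I(G;-1)$ divides $I(G;y)$ for all graphs $G$ if and only if $y\in\{-1,2,3\}$.
\end{corollary}

\section{Excluded-minor characterization}\label{sec:excl}

\subsection{A tight 4-matroid from the hexacode}
Let $h_1,\dots,h_6\in GF(4)^3$ represent a hyperoval of $PG(2,4)$. No three of these points are collinear, and every other point lies on three secants, which pair up the six points. The \emph{hexacode} consists of the $64$ words $c\in GF(4)^6$ with $\sum c_ih_i=0$. Its minimum distance is four, and any three coordinates can be prescribed in exactly one way.

Take five copies of $GF(4)$ as skew classes. Each word $c$ gives a transversal $(c_1,\dots,c_5)$, which we call \emph{special} if $c_6=0$. Let the circuits of $\sG$ be the four-element subsets of the $16$ special transversals, together with the $48$ transversals of the words with $c_6\ne0$.

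\begin{lemma}\label{lem:G}
$\sG$ is a Latin-free tight $4$-matroid that is not strictly representable over $GF(3)$.
\end{lemma}
\begin{proof}
If two circuits come from different words, then the distance between the words is at most two more than the number of skew pairs in the union of the circuits. So this union contains at least two skew pairs. It follows that $\sG$ is a multimatroid, in which each special transversal carries the uniform matroid $U_{3,5}$.

Fix a class $\omega$. We count the near-transversals that miss $\omega$ and whose nullity can be raised. Each special word gives $13$ of them, namely those within distance one of its restriction, and each other word gives one. Different words give different near-transversals, by the previous paragraph. Since $16\cdot13+48=4^4$, $\sG$ is tight.

Any two elements of different classes lie in a special transversal. So every minor of order three has a transversal of nullity two, and $\sG$ is Latin-free. Finally, $\sG$ is connected. In a strict representation, three classes would be three lines of $PG(4,3)$ by Lemma~\ref{lem:lines}. These are dependent and so give a circuit of size at most three, but $\sG$ has no such circuit.
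\end{proof}

\subsection{Multilinear forms}
We use homogeneous coordinates $(s_i,t_i)$ on the $i$th factor of $\Pi^m$. The \emph{support} of a form is the set of points of $\Pi^m$ where it is nonzero. A set is \emph{multilinear} if it is the support of a form that is linear in each pair $(s_i,t_i)$. Multilinear sets are thick. The complements of thick sets are known as geometric hyperplanes of Segre varieties; for those over $GF(3)$ see \cite{SBPH}.

\begin{lemma}\label{lem:glue}
Two multilinear forms with the same support are proportional. Let $\cS\subseteq\Pi^m$ be thick, with $m\ge3$, and suppose that its intersection with each face of dimension $m-1$ is multilinear. Then $\cS$ is multilinear, unless $q=m=3$ and the complement of $\cS$ is a Latin square isotopic to the table of the Klein four-group.
\end{lemma}
\begin{proof}
Two multilinear forms with the same support are proportional on each line. By Lemma~\ref{lem:thick} they are proportional everywhere.

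For $q=2$ the indicator function of a thick set is a multilinear form. So let $q\ge3$ and $\cS\neq\emptyset$. We may assume that $\cS$ meets the two faces where the last coordinate is $0$ and $\infty$, say in the supports of $f_0$ and $f_\infty$. Define a graph on the disjoint union of the first $m-1$ factors. Its vertices are the points $x$ such that both $f_0$ and $f_\infty$ remain nonzero when $x$ is substituted. Two points of different factors are adjacent if both forms remain nonzero when the two points are substituted together.

On the face given by a point $x$, the set $\cS$ is the support of $t_mf_0+\lambda_x s_mf_\infty$ for some $\lambda_x\ne0$. This follows from the hypothesis and the first statement. If $x$ is not a vertex, then any $\lambda_x\ne0$ will do. Adjacent vertices have the same $\lambda_x$, again by the first statement. So if the graph is connected, then one value of $\lambda$ works on all these faces, and $\cS$ is multilinear.

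A nonzero multilinear form is annihilated by at most one point of a given factor. Hence each vertex has at least $q-1$ adjacent vertices in each other factor, and each component has at least $q-1$ vertices in every factor. Suppose that the graph is disconnected. Then $q=3$, and there are two components $C$ and $C'$, each with two points in every factor. Moreover, if a vertex is substituted in $f_0$, then in each other factor exactly one point annihilates the result, and this point lies in the opposite component. So we can choose $x\in C$ and $x'\in C'$ in the first two factors that together leave $f_0$ nonzero. If $m\ge4$, the resulting form is annihilated by two points of the third factor, one in $C'$ and one in $C$. This is a contradiction.

Thus $q=m=3$, and $f_0$ has exactly one zero on each line. Any two-dimensional face that meets $\cS$ can play the role of $f_0$. So if $\cS$ is not multilinear, its complement is a Latin square of order four. Such a square is isotopic to the table of the Klein four-group or of the cyclic group. The cyclic one is the zero set of the trilinear form $\mathrm{Tr}_{GF(9)/GF(3)}(xyz)$, and all relabellings are projective.
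\end{proof}

\begin{lemma}\label{lem:form}
If $Z$ is Latin-free and projectively labelled, then its bases are the support of a multilinear form.
\end{lemma}
\begin{proof}
For order two, the set of non-bases is the union of a row and a column, or the graph of an element of $\PGL$. Both are zero sets of bilinear forms. For order three, a singular class contributes a linear factor. Otherwise Lemmas~\ref{lem:small} and~\ref{lem:W} give the form $s_1t_2t_3+t_1s_2t_3+t_1t_2s_3$, up to a change of coordinates. The bases in a face are those of a minor, if there are any. So larger orders follow by induction from Lemma~\ref{lem:glue}.
\end{proof}

\subsection{From projective labellings to symmetric matrices}
Write a multilinear form as $f=a\,s_is_j+b\,s_it_j+c\,t_is_j+d\,t_it_j$, where $a,b,c,d$ do not involve the factors $i$ and $j$. The \emph{Rayleigh difference} $\Delta_{ij}=bc-ad$ is quadratic in each remaining pair of variables. After setting all $t_l=1$, it equals $\partial_if\,\partial_jf-f\,\partial_i\partial_jf$.

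\begin{proposition}[Theorem~3.5 of \cite{AV}]\label{prop:AV}
Let $f$ be a multiaffine polynomial in $x_1,\dots,x_m$ over a field, in which $x_1\cdots x_m$ has coefficient $1$. Then $f=\det(\mathrm{diag}(x_1,\dots,x_m)+A)$ for a symmetric matrix $A$ if and only if $\partial_if\,\partial_jf-f\,\partial_i\partial_jf$ is a square for all $i\neq j$.
\end{proposition}

For $q\ne3$, the next proof follows the discriminant approach of \cite{AV}. The field $GF(3)$ is excluded from the hyperdeterminantal criterion given there, and it is exceptional here as well.

\begin{lemma}\label{lem:square}
Let $Z$ be Latin-free and projectively labelled, and let $f$ be as in Lemma~\ref{lem:form}. If $Z$ has no minor isomorphic to $\sG$, then each $\Delta_{ij}$ is a scalar multiple of a square.
\end{lemma}
\begin{proof}
Substituting a dependent $S$ for the factors other than $i,j$ annihilates $f$. For independent $S$ we get a bilinear form that is nonsingular exactly when $Z|S$ is connected. So the support of $\Delta_{ij}$ is $\cS_{ij}$, which is thick. Hence on each line $\Delta_{ij}$ is zero or has exactly one zero, and so it is a scalar multiple of a square there. We also use that a form of degree at most $q$ in each pair of variables is determined by its values.

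If $q$ is even, then for each $l$ the coefficient of $s_lt_l$ in $\Delta_{ij}$ vanishes at all points and is therefore zero. So $\Delta_{ij}$ is a square. If $q\ge5$ is odd, then the discriminant of $\Delta_{ij}$ with respect to $(s_l,t_l)$ has degree four in each other pair and vanishes at all points. So it is zero, and each irreducible factor of $\Delta_{ij}$ that involves $(s_l,t_l)$ has even multiplicity. This holds for every $l$, which gives the result.

Let $q=3$. If $\cS_{ij}$ is the support of a multilinear form $g$, then $\Delta_{ij}$ and $g^2$ are proportional on each line, and hence proportional by Lemma~\ref{lem:thick}. Assume therefore that $\cS_{ij}$ is not multilinear. In dimension at most two every thick set is multilinear. Indeed, in dimension two its complement is everything, or the union of a row and a column, or the graph of a bijection. By Lemma~\ref{lem:glue} we may pass to a minor and assume that $E=\{1,\dots,5\}$ and that the complement $\Lambda$ of $\cS_{12}$ in $\omega_3\times\omega_4\times\omega_5$ is isotopic to the table of the Klein four-group. We show that $Z\cong\sG$.

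First we claim that each $S\in\Lambda$ is independent. Suppose not. The neighbors of $S$ lie in $\cS_{12}$, so $S$ is a circuit. Then $\omega_l$ is singular in $Z|(S\setminus\omega_l)$ for $l=3,4,5$, and so all neighbors of $S$ give the same connected minor. Choose affine coordinates $u_3,u_4,u_5$ with $S$ at the origin. After rescaling them we have
\[
f=(u_3+u_4+u_5)M+\text{terms of higher degree in }u_3,u_4,u_5,
\]
where $M$ is a nonsingular bilinear form on the first two factors. So the lowest-degree part of $\Delta_{12}$ is a nonzero multiple of $(u_3+u_4+u_5)^2$. On the face $u_5=0$, the form $\Delta_{12}$ is a multiple of the square of a bilinear form, which we may therefore take to be $u_3+u_4+\gamma u_3u_4$. In the coordinates $y_l=1/u_l$, the bijection $\omega_3\to\omega_4$ defined by $\Lambda$ on this face is $y\mapsto-y-\gamma$. The other two faces through $S$ behave in the same way. So the composite $\omega_3\to\omega_4\to\omega_5\to\omega_3$ has the form $y\mapsto-y+c$. For the Klein four-group, however, this composite is the identity, as we see by translating $S$ to $(0,0,0)$. This proves the claim.

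It follows that all points of $\omega_3\times\omega_4\times\omega_5$ are independent. By Lemma~\ref{lem:small}, $Z$ has exactly $16$ transversals of nullity two, one over each point of $\Lambda$, and none of larger nullity. Since $Z$ is Latin-free, every minor of order three has a transversal of nullity at least two. So any two elements of different classes lie in one of the $16$ transversals, and by counting they lie in exactly one. These transversals are thus the points of an affine plane of order four, whose parallel classes are the skew classes. That plane is unique \cite{CD}, so we may assume that they are the special transversals of $\sG$.

This determines the nullity of every other transversal $x$. Put $h=\sum_{i\le5}x_ih_i\neq0$. If $h$ is a multiple of some $h_i$ with $i\le5$, then $x$ is a neighbor of a special transversal and has nullity one. If $h$ is not on the hyperoval, then it lies on a secant that avoids $h_6$. So $x$ shares exactly three elements with a special transversal. No other special transversal contains these three elements, so both classes are singular in the corresponding minor, and $x$ is a basis. If $h$ is a multiple of $h_6$, then all neighbors of $x$ are of the previous kind, and $x$ has nullity one by tightness. The same reasoning applies to $\sG$. Hence $Z\cong\sG$, a contradiction.
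\end{proof}

\begin{proposition}\label{prop:matrix}
If $Z$ is Latin-free, has a projective labelling, and has no minor isomorphic to $\sG$, then $Z$ is isotropic over $\F$.
\end{proposition}
\begin{proof}
We may assume that $Z$ is connected, that $1\in E$, and that the transversal with labels $\infty$ is a basis. Let $f$ be as in Lemma~\ref{lem:form}. By Proposition~\ref{prop:chain} and Lemma~\ref{lem:square}, we have $\Delta_{ij}=\epsilon_{ij}g_{ij}^2\ne0$ for some scalars $\epsilon_{ij}$. Linear substitutions of determinant $d_i$ in the pairs $(s_i,t_i)$ multiply $\epsilon_{ij}$ by $d_id_j$, modulo squares. Scaling $f$ multiplies it by a square. So, by rescaling the labels in the classes other than $\omega_1$, we can make each $\epsilon_{1j}$ a square.

For distinct $j,l\ne1$, take a connected minor on $\{1,j,l\}$. By Lemma~\ref{lem:W}, the corresponding specialization of $f$ is obtained by linear substitutions from the homogenization of $x+y+z$, whose Rayleigh differences all equal $1$. Hence $\epsilon_{1j}\epsilon_{1l}\epsilon_{jl}$ is a square, and so is $\epsilon_{jl}$.

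Scale $f$ so that $\prod s_i$ has coefficient $1$. By Proposition~\ref{prop:AV}, $f$ is the homogenization of $\det(\mathrm{diag}(x)+A)$ for a symmetric $A$. Thus $Z$ and $\cZ_A$ have the same bases.
\end{proof}

\subsection{Existence of projective labellings}
The subgroups of order $q$ of $\PGL$ are the conjugates of the group of translations. We call them \emph{root groups}. Each fixes exactly one point of $\Pi$, and each point is fixed by exactly one of them. Any two generate $\PSL$, which contains them all. So a group generated by root groups of $\PGL$ is determined by its set of fixed points. We use the same name for the corresponding permutation groups on any set of size $q+1$.

Put $d(q)=3$ if $q\le4$, put $d(q)=4$ if $q\ge5$ is prime, and put $d(q)=5$ otherwise.

\begin{proposition}\label{prop:label}
If every minor of $Z$ of order at most $d(q)$ is strictly representable over $\F$, then $Z$ is Latin-free and has a projective labelling.
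\end{proposition}
\begin{proof}
By Lemma~\ref{lem:lines}, $Z$ is Latin-free and its minors of order at most $d(q)$ have projective labellings. We may assume that $Z$ is connected of order greater than $d(q)$, and that $1\in E$. By Lemma~\ref{lem:W}, each connected minor of order three can be given the equation $x+y+z=0$. The translations then form a root group on each of its classes. We call these the root groups of that minor, and also root groups of any multimatroid that contains the minor.

For $S\in\cS_{ij}$ and $l\ne i,j$, let $R_l(S)$ consist of the permutations $\sigma_S^{-1}\sigma_{S'}$ of $\omega_i$, where $S'\in\cS_{ij}$ runs over the line through $S$ in direction $l$. This is the root group of $Z|(S\setminus\omega_l)$ on $\omega_i$ if that minor is connected, and it is trivial otherwise. Let $\Gamma_{ij}$ be generated by all these groups, and let $\Gamma_i$ be generated by all $\Gamma_{ij}$. By Lemma~\ref{lem:thick}, we have $\sigma_S^{-1}\sigma_{S'}\in\Gamma_{ij}$ for all $S,S'\in\cS_{ij}$.

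Suppose that $\omega_1$ is labelled so that $\Gamma_1\le\PGL$. Label each other class $\omega_j$ so that $\sigma_S\in\PGL$ for one, and hence for every, $S\in\cS_{1j}$. For distinct $j,l\ne1$ there is a connected minor on $\{1,j,l\}$, and by Lemma~\ref{lem:W} the labelling is projective on it. So it suffices to show that $\omega_1$ can be labelled in this way, and that then $\Gamma_{jl}\le\PGL$. For $q\le3$ both are automatic. They are automatic for $q=4$ too, since root groups then consist of even permutations and $\mathrm{PGL}_2(4)$ is the alternating group. From now on let $q\ge5$.

We need the following observation, which also applies to minors of $Z$.
\begin{itemize}
\item[$(*)$] Let $S\in\cS_{ij}$ and $x\in\omega_i$. Then all the groups $R_l(S)$ fix $x$ if and only if $x$ forms a circuit with some element of $\omega_j$. That element is then $\sigma_S(x)$.
\end{itemize}
Indeed, if $\{x,y\}$ is such a circuit, then $\sigma_{S'}(x)=y$ for all $S'\in\cS_{ij}$. Otherwise the unique circuit in $S\cup\{x,\sigma_S(x)\}$ meets some $\omega_l$ with $l\ne i,j$. Changing the element of $\omega_l$ gives a basis, so $R_l(S)$ moves $x$.

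\emph{Step 1. For each single $S\in\cS_{ij}$, the groups $R_l(S)$ generate $\Gamma_{ij}$.} Let $S,S'\in\cS_{ij}$ differ only in $\omega_l$, and let $m\ne i,j,l$. The minor $Z|(S\setminus(\omega_l\cup\omega_m))$ has a projective labelling. By $(*)$ in this minor, $\langle R_l(S),R_m(S)\rangle$ and $\langle R_l(S'),R_m(S')\rangle$ have the same fixed points. So they are equal. Hence the group generated at $S$ equals the group generated at $S'$, and Step~1 follows from Lemma~\ref{lem:thick}.

\emph{Step 2. Each $\Gamma_i$ is a root group or a conjugate of $\PSL$.} Let $Z|S_0$ be a connected minor on $\{i,j,l\}$, with root group $R$ on $\omega_i$. For $m\ne i,j,l$ put $Z_m=Z|(S_0\setminus\omega_m)$. We claim that the root groups on $\omega_i$ of any two such minors $Z_m$ and $Z_{m'}$ lie in a common conjugate of $\PGL$. If $d(q)=5$, this holds because $Z_m$ and $Z_{m'}$ lie in a common minor of order at most five. If $q$ is prime, then the labellings in which $R$ is the group of translations differ by affine maps. So $R$ lies in only one conjugate of $\PGL$, and the claim follows because $R$ is a root group of both minors.

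Thus the root groups on $\omega_i$ of all the $Z_m$ generate a group $G$ that is $R$ or a conjugate of $\PSL$. Apply Step~1 to members of $\cS_{ij}$ and $\cS_{il}$ that contain $S_0$. It shows that each of $\Gamma_{ij}$ and $\Gamma_{il}$ is $R$ or $G$. As $j$ and $l$ were arbitrary, the groups $\Gamma_{ij}$ form a chain, and Step~2 follows. In particular, $\omega_1$ can be labelled as required.

\emph{Step 3. We have $\Gamma_{jl}\le\PGL$ for distinct $j,l\ne1$.} Keep the notation of Step~2, with $i=1$. Let $\infty_1,\infty_j,\infty_l$ be the parallel elements of $Z|S_0$. Choose $S\in\cS_{jl}$ containing $S_0$, and let $\tau:\omega_1\to\omega_j$ be one of the bijections of $Z|S_0$. Since our labelling is projective on $Z|S_0$, both $\tau$ and $R_1(S)$ lie in $\PGL$. By Step~1 it suffices to show that $R'=\tau^{-1}R_m(S)\tau$ lies in $\Gamma_1$ whenever $m\ne1,j,l$ and $R_m(S)$ is nontrivial.

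In a projective labelling of $Z_m$, the group $R'$ and all root groups of $Z_m$ on $\omega_1$ are root groups of $\PGL$. If $Z_m$ has two different root groups on $\omega_1$, then these generate a subgroup of $\Gamma_1$ that contains $R'$. Otherwise its only root group on $\omega_1$ is $R$. Then $(*)$ shows that $\{\infty_1,\infty_j\}$ and $\{\infty_1,\infty_l\}$ are circuits of $Z_m$. Hence so is $\{\infty_j,\infty_l\}$, and by $(*)$ the group $R_m(S)$ fixes $\infty_j$. So $R'$ fixes $\infty_1$, and $R'=R\le\Gamma_1$.
\end{proof}

\subsection{The excluded minors}
We can now state the characterization. The conditions on $\sG$ are vacuous unless $q=3$.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power and let $Z$ be a tight $(q+1)$-matroid. The following statements are equivalent.
\begin{enumerate}
\item $Z$ is strictly representable over $GF(q)$.
\item $Z\cong\cZ_A$ for a symmetric matrix $A$ over $GF(q)$.
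\item $Z$ is Latin-free, has a projective labelling, and has no minor isomorphic to $\sG$.
\item Every minor of $Z$ of order at most $d(q)$ is strictly representable over $GF(q)$, and no minor is isomorphic to $\sG$.
\item Every minor of $Z$ of order at most five is strictly representable over $GF(q)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Section~\ref{sec:rep}, Statement~2 implies Statement~1, and Statement~1 implies Statement~5. Statement~5 implies Statement~4 by Lemma~\ref{lem:G}. Statement~4 implies Statement~3 by Proposition~\ref{prop:label}, and Statement~3 implies Statement~2 by Proposition~\ref{prop:matrix}.
\end{proof}

By an \emph{excluded minor} we mean a tight $(q+1)$-matroid that is not strictly representable over $GF(q)$, although all its proper minors are.

\begin{theorem}\label{thm:list}
For every $q$ there are finitely many excluded minors up to isomorphism, and each has order $3$, $4$ or $5$. Those of order three are the $\sH(\Lambda)$ with $\Lambda$ of order $q+1$, and the $\sW(\Lambda)$ with $\Lambda$ of order $q$ and not isotopic to the addition table of $GF(q)$. Moreover, the following holds.
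\begin{enumerate}
\item For $q=2$, the only excluded minor is $\sH_{3,3}$.
\item For $q=3$, there are exactly three: $\sH(\Lambda)$ for the two Latin squares of order four, and $\sG$.
\item For $q=4$, there are exactly three: $\sH(\Lambda)$ for the two Latin squares of order five, and $\sW(\Lambda)$ for the cyclic Latin square of order four.
\item For every $q\ge5$ there is an excluded minor of order four. If $q\ge5$ is prime, then there is none of order five.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:main} bounds the order by five, and by $d(q)$ for excluded minors other than $\sG$. By Lemma~\ref{lem:small} and Statement~3 of that theorem, every $Z$ of order at most two is strictly representable. The description for order three follows in the same way, using Lemma~\ref{lem:W}. The proper minors of $\sG$ satisfy Statement~3, so $\sG$ is an excluded minor. Up to isotopy and permutation of the coordinates, the numbers of Latin squares of orders $2,3,4,5$ are $1,1,2,2$, see \cite{CD}. This gives the lists for $q\le4$.

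It remains to construct an excluded minor of order four for $q\ge5$. Let $\phi$ be a transposition of $\F$, and let $Z=\sW(\Lambda)$ for the Latin cube
\[
\Lambda=\{(x,y,z,w)\in\F^4\mid\phi(x+y)=z+w\}.
\]
In the minor by an element $\infty_i$ all classes are singular. The minor by any other element is $\sW(\Lambda')$ with $\Lambda'$ isotopic to the addition table of $\F$. So all proper minors are strictly representable.

The bijections from the second class to the third are $y\mapsto\phi(x+y)-w$. Their quotients include the translations of $\F$ and the conjugates of the translations by $\phi$. These form two groups of order $q$ that fix $\infty_2$. If $Z$ had a projective labelling, then the two groups would coincide. So $\phi$ would be affine over the prime field, and its $q-2$ fixed points would form a coset of an additive subgroup of $\F$. But $q-2$ does not divide $q$ when $q\ge5$.
\end{proof}

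The case $q=2$ is the theorem of \cite[Section~8]{Br}, obtained here without using the excluded minors for binary delta-matroids. The excluded minor $\sG$ shows that the number five in Theorem~\ref{thm:main} cannot be lowered. We leave open whether an excluded minor of order five exists for some non-prime $q\ge8$.

\end{document}
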